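\documentclass[aps,nofootinbib,amssymb,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\hD}{{\hat D}}
\newcommand{\hR}{{\hat R}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\sB}{{\sf B}}

\begin{document}
\title{Ghost-free Gauss-Bonnet type gravity with spin two torsion\\ in an arbitrary space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentz gauge models of gravity with a topological phase, in which every torsion-free metric solves the field equations, are considered. We deform the Gauss-Bonnet type Lagrangian of Niu and Pak so that the torsion propagates a massive spin two field and nothing else. The complete quadratic Hamiltonian is positive in flat space-time. The linearized torsion has exactly five degrees of freedom on every weakly curved background, with no field equation or symmetry imposed on the metric. We find all Lagrangians with this property among those built from the Einstein-Cartan contortion term and a non-degenerate analytic function of the curvature. Their linearized dynamics is given in closed form by three scalar functions, and none of them is quadratic in the curvature. This also solves to all orders the condition for a Fierz-Pauli field with analytic non-derivative curvature couplings to be ghost-free on all backgrounds, and confirms a uniqueness conjecture of Akagi in that class. For one model we obtain the logarithmic part of the induced Einstein-Hilbert term.
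\end{abstract}

\maketitle

\section{Introduction}

In the gauge approach to gravity \cite{uti} the Lorentz connection is independent of the metric. One may therefore look for a theory in which the torsion is the quantum field, while the metric is classically arbitrary and acquires its dynamics from loops. Niu and Pak \cite{niu} proposed such a model, with a Gauss-Bonnet type Lagrangian which is topological only when the torsion vanishes. They counted nine torsion modes in flat and constant curvature space-times, including a spin two field with a positive kinetic term, but also a vector with negative energy. Cho, Pak and Park \cite{cho} studied the three-parameter family of quadratic Lagrangians with this topological phase. They reported a spin two mode which appears only at non-zero curvature and contributes negatively to the Hamiltonian. Pak, Kim and Tsukioka \cite{kim} obtained a positive Hamiltonian in flat space-time for a model with a spin one mode. Thus none of these models combines spin two with positive energy. Moreover, the spectra were analyzed only at constant curvature, although the topological phase contains all metrics.

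Healthy massive spin two torsion is known in Poincare gauge theories in which the metric is dynamical. It has been studied in flat space-time \cite{sezgin}, on Einstein backgrounds \cite{nair}, and in a non-linear model equivalent to bigravity \cite{aoki}. The flat space duality between rank three tensors and the Fierz-Pauli field is also well known \cite{dual}. The difficulty with an arbitrary metric is that a Fierz-Pauli field generally acquires a sixth mode, the Boulware-Deser ghost \cite{bd}. Buchbinder et al. \cite{bgkp} removed this mode to first order in the curvature. Exact examples were obtained by Bernard et al. \cite{bernard} and by Mazuet and Volkov \cite{mv}, who linearized de Rham-Gabadadze-Tolley (dRGT) gravity \cite{drgt}. Akagi \cite{akagi} solved the ghost-freedom condition through fourth order in the curvature. He suggested that its general solution is the linearized dRGT model with the coupling constants replaced by scalar functions.

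In this paper we construct a Lorentz gauge model which keeps the topological phase and whose only torsion excitation is a massive spin two field of positive energy. The field has five degrees of freedom on an arbitrary weakly curved background. We then determine all models with this property in a class containing a free function of the Riemann-Cartan curvature. This requires the exact general solution of the ghost-freedom condition, which we derive. As in \cite{niu}, the torsion is analyzed with the metric treated as an external field.

Section II defines the models. Section III gives their dual form and their flat space spectrum. The degrees of freedom in an arbitrary space-time are counted in section IV, and the general ghost-free Lagrangian is found in section V. Section VI contains the one-loop calculation. In the last section we describe a non-linear completion and the limits of the results.

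\section{The Model}

We work in four dimensions with signature $(-+++)$ and omit the volume factor from Lagrangians. The Lorentz connection is $\varphi_{acd}+K_{acd}$, where $\varphi$ is the Levi-Civita spin connection and $K_{acd}=-K_{adc}$ is the contortion. Its curvature is
\be
R_{abcd}=\hR_{abcd}+\hD_aK_{bcd}-\hD_bK_{acd}+[K_a,K_b]_{cd},
\ee
where hats refer to $\varphi$ and $[K_a,K_b]_{cd}=K_{ac}{}^eK_{bed}-K_{bc}{}^eK_{aed}$. We put $R_{bd}=R^a{}_{bad}$, and $G_{ab}$ always denotes the Einstein tensor of $\varphi$. The contortion term of the Einstein-Cartan Lagrangian is the non-degenerate quadratic form
\be
Q(K)=[K_a,K_b]^{ab}.
\ee

Of the 36 components of $R_{abcd}$, twenty form a tensor with the Riemann symmetries. The other sixteen are those of $R_{[abc]d}$, or equivalently of
\be
H_a{}^b=-\frac14\,\delta^{bcd}_{aef}\,R^*_{cd}{}^{ef},\qquad
R^*_{abcd}=\frac12\,\epsilon_{cdef}R_{ab}{}^{ef}. \label{H}
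\ee
The tensor $H$ vanishes at $K=0$ by the Bianchi identity. Its trace is $\tr H=-\frac12\epsilon^{abcd}R_{abcd}$.

There are two Gauss-Bonnet combinations,
\bea
I_{BL}&=&R_{abcd}R^{cdab}-4R_{ab}R^{ba}+R^2,\nn\\
I_{GB}&=&R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2 .
\eea
The first is the Euler density and is topological for any torsion. The second defines the model of \cite{niu}. Their difference is $I_{GB}-I_{BL}=2X_{abcd}X^{abcd}-8R_{[ab]}R^{[ab]}$, where $X_{abcd}=\frac12(R_{abcd}-R_{cdab})$. Dualization changes the sign of the square of each irreducible piece. This gives $X^2=-2H_{ab}H^{ab}+\frac12(\tr H)^2$ and $R_{[ab]}R^{[ab]}=-H_{[ab]}H^{[ab]}$, so the Lagrangian of \cite{niu} is
\be
{\cal L}_0=-\frac14I_{GB}=-\frac14I_{BL}+H_{ab}H^{ba}-\frac14(\tr H)^2. \label{L0}
\ee
Its linearized flat space equations state that the one-forms $(H_{ba}-\frac14\eta_{ab}\tr H)dx^b$ are closed. These are then gradients of a vector, which contains no helicity two. The helicity two part of $K$ is therefore a gauge mode of (\ref{L0}) in flat space-time, in agreement with \cite{cho}. We add a contortion term in order to make it propagate.

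Consider the class
\be
{\cal L}=-\frac14I_{BL}+M^2\big[-Q(K)+{\cal F}(R_{abcd})\big],\qquad M^2>0. \label{class}
\ee
Here ${\cal F}$ is Lorentz invariant and analytic near zero curvature, and it vanishes to second order at $H=0$:
\be
{\cal F}=H\cdot{\cal N}^{-1}H+O(H^3).
\ee
The symmetric $16\times16$ matrix ${\cal N}^{-1}$ depends on the Riemann part of the curvature. We assume that it is invertible at zero curvature. Apart from the Euler density, (\ref{class}) is at least quadratic in $K$ and its derivatives. Hence every metric with $K=0$ solves both the vielbein and the connection equations, and all these models have a topological phase.

Our basic example is polynomial when written with an auxiliary tensor $P_{ab}$ of no symmetry:
\bea
{\cal L}_\star&=&-\frac14I_{BL}+m^2\Big[-Q(K)-2P^{ab}H_{ab}+W(P)
-m^2\big(P_{ab}P^{ba}-(\tr P)^2\big)\Big], \label{Lstar}\\
W(P)&=&\frac14\,\delta^{abcd}_{efgh}\,P^e{}_aP^f{}_b\,R_{cd}{}^{gh}. \nn
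\eea
Eliminating $P$ brings it to the form (\ref{class}), with $M=m$ and
\be
P\cdot{\cal N}P=m^2\big(P_{ab}P^{ba}-(\tr P)^2\big)-W(P). \label{Nstar}
\ee
At zero curvature $m^2H\cdot{\cal N}^{-1}H=H_{ab}H^{ba}-\frac13(\tr H)^2$. Comparison with (\ref{L0}) gives
\be
{\cal L}_\star=-\frac14I_{GB}-\frac1{48}(\epsilon^{abcd}R_{abcd})^2-m^2Q(K)+O(R^3/m^2).
\ee
Thus ${\cal L}_\star$ is a deformation of ${\cal L}_0$, and it coincides with ${\cal L}_0$ at $K=0$.

\section{Dual form and spectrum in flat space-time}

Let us expand (\ref{class}) to second order in $K$ around an arbitrary metric. From now on ${\cal N}$ and $W$ are evaluated at $\hR_{abcd}$. Introduce the dual contortion $k_{acd}=\frac12\epsilon_{cdef}K_a{}^{ef}$. Dualization is a complex structure on the Lorentz algebra, so $[k_a,k_b]=-[K_a,K_b]$ and $Q(k)=-Q(K)$. The linear part of (\ref{H}) is $H_a{}^b(k)=-\frac12\delta^{bcd}_{aef}\hD_ck_d{}^{ef}$. The quadratic Lagrangian is therefore equivalent to
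\be
M^{-2}{\cal L}^{(2)}=Q(k)-2P^{ab}H_{ab}(k)-P\cdot{\cal N}P. \label{parent}
\ee

Instead of $P$ one can eliminate $k$. To do so, consider the Einstein-Cartan Lagrangian of a frame $E^a{}_b=\delta^a_b+P^a{}_b$ and a connection $\Omega=\varphi+k$,
\be
{\cal L}_{EC}=\frac14\,\delta^{abcd}_{efgh}\,E^e{}_aE^f{}_b\,R_{cd}{}^{gh}(\Omega). \label{EC}
\ee
Its quadratic part is $Q(k)-2P^{ab}H_{ab}(k)+W(P)$. Elimination of $\Omega$ turns (\ref{EC}) into the Einstein-Hilbert Lagrangian of the metric
\be
g_{ab}+h_{ab}+P^c{}_aP_{cb},\qquad h_{ab}=P_{ab}+P_{ba}.
\ee
Let ${\cal L}_{EH}(h)$ be the term of second order in $h$ in the expansion of $\sqrt{-g}\,\hR$ around $g$. The first order term is $-G^{ab}h_{ab}$. It follows that elimination of $k$ from (\ref{parent}) gives ${\cal L}_{EH}(h)-{\cal V}(P)$, where
\be
{\cal V}(P)=P\cdot{\cal N}P+W(P)+G^{ab}P^c{}_aP_{cb}. \label{calV}
\ee

At zero curvature, Lorentz invariance makes ${\cal V}$ block diagonal in the symmetric and antisymmetric parts of $P$. The antisymmetric block is then invertible, and it remains so for small curvature. Eliminating $P_{[ab]}$ we arrive at
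\be
M^{-2}{\cal L}^{(2)}={\cal L}_{EH}(h)-V(h),\qquad
V(h)=\mathop{\rm ext}_{P_{[ab]}}{\cal V}(P). \label{dual}
\ee
The form $V$ is analytic in the curvature. Every field was eliminated by its own algebraic equation, so (\ref{dual}) is equivalent to the linearized torsion theory on the given background.

In flat space-time (\ref{Nstar}) gives the Fierz-Pauli mass term
\be
V_0=\frac{m^2}{4}\big(\tr h^2-(\tr h)^2\big). \label{FP}
\ee
For any model with this flat limit the equations are $(\Box-m^2)h_{ab}=0$, $\partial^ah_{ab}=0$, $\tr h=0$, and
\be
k_{acd}=\frac12(\partial_dh_{ac}-\partial_ch_{ad}).
\ee
This tensor has neither a trace nor a totally antisymmetric part, and the same is then true of $K$. The vector and axial parts of the contortion, which carried the unwanted modes in \cite{niu}, vanish on shell. The total energy is
\be
\frac{M^2}{4}\int d^3x\,\big(\dot h_{ab}\dot h^{ab}+\partial_ih_{ab}\partial_ih^{ab}+m^2h_{ab}h^{ab}\big).
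\ee
For $m^2>0$ each Fourier amplitude of $h_{ab}$ is orthogonal to a timelike momentum and so has positive norm. The energy of every non-zero solution is positive.

\section{Canonical structure in an arbitrary space-time}

The number of degrees of freedom of (\ref{dual}) is controlled by a $4\times4$ matrix. For vectors $n,v$ put $n\odot v=n\otimes v+v\otimes n$ and define
\be
B(n,v)=v\cdot\sB(n)v=V(n\odot v)-G(n,n)\,v^2. \label{B}
\ee
The symmetric matrix $\sB(n)$ is quadratic in $n$. We take $n$ to be the normal to the time slices. A background will be called weak if its curvature and the first two derivatives of the curvature, in a frame adapted to the slices, are small in units of $m$. We shall prove the following.

{\it (a) Where $\det\sB(n)\ne0$, the torsion has six degrees of freedom.}

{\it (b) Suppose that $V$ has the flat limit (\ref{FP}) with $m^2\neq0$, and that $\sB(n)\gamma n=0$ for all $n$, where $\gamma$ is a matrix analytic in the curvature and equal to $1$ in flat space-time. Then the torsion has exactly five degrees of freedom on every weak background.}

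Following the Stueckelberg method, replace $h$ by $h+\pounds_\xi g$. The Euler expression $-\sqrt{-g}\,G^{ab}$ of the Einstein-Hilbert action is covariant, so its variation under $\delta g=\pounds_\xi g$ is its Lie derivative. The Lagrangian (\ref{dual}) therefore becomes, up to a divergence,
\bea
&&{\cal L}_{EH}(h)-V(h)+\Theta\big(h+\tfrac12\pounds_\xi g;\,\xi\big), \label{stu}\\
&&\Theta(h;\xi)=-h_{ab}\big(\xi^c\hD_cG^{ab}+G^{ab}\hD_c\xi^c-2G^{cb}\hD_c\xi^a\big)-2V(h,\pounds_\xi g). \nn
\eea
Here $V(\cdot,\cdot)$ is the symmetric bilinear form of $V$. Substituting $h=n\odot w$ and $\hD_a\xi_b=n_av_b$ into the terms with $\hD\xi$ gives
\be
\Theta\ \longrightarrow\ -2\,w\cdot\sB(n)v . \label{symbol}
\ee
In particular, the part of (\ref{stu}) quadratic in $\hD\xi$ has the symbol $-B(n,v)$. In the Arnowitt-Deser-Misner form, ${\cal L}_{EH}$ is non-degenerate in $\dot h_{ij}$ and contains no $\dot h_{0a}$. The term $\Theta(h;\xi)$ contains no derivatives of $h$.

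The action is invariant under $\delta h=-\pounds_\epsilon g$, $\delta\xi=\epsilon$. In Hamiltonian form $\dot\epsilon$ enters only the variation of $h_{0a}$. Indeed, the gravitational momenta transform without $\dot\epsilon$, and by (\ref{symbol}) its two contributions to the momenta of $\xi$ cancel. Now vary the Hamiltonian action and remove time derivatives from $\epsilon$. The terms with $\dot h_{0a}$ show that the Hamiltonian is linear in $h_{0a}$. The terms with velocities of canonical variables show that the four coefficients of $h_{0a}$ generate the symmetry, and the terms with $h_{0a}$ show that they commute. They are independent because the symmetry shifts $\xi$ freely. Thus four first-class constraints remove four canonical pairs.

If $\det\sB(n)\neq0$, the Legendre transformation is regular in the ten variables $h_{ij},\xi_a$. This leaves $10-4=6$ degrees of freedom and proves (a).

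For (b), put $\xi=\gamma A$. The biquadratic form $B(n,\gamma A)$ is unchanged by $A\to A+tn$. Under the group $SL(2)$ acting on the pair $(n,A)$, it has weight zero and is annihilated by a raising operator. It is therefore invariant, which means that
\be
B(n,\gamma A)=\chi(n\wedge A,n\wedge A) \label{chi}
\ee
for a quadratic form $\chi$ on bivectors. Terms in $\hD A\,\hD A$ with zero symbol reduce to lower order by integration by parts. So do the terms $t^{abc}A_a\hD_bA_c$ with $t$ symmetric in $a,c$. The map $b^{abc}\mapsto b^{abc}-b^{cba}$, from tensors antisymmetric in $b,c$ to tensors antisymmetric in $a,c$, is invertible. Hence the remaining one-derivative terms can be expressed through $F=dA$, and (\ref{stu}) becomes
\be
{\cal L}_{EH}(h)-V(h)+\Theta(h;\gamma A)-\chi(F,F)+b^{abc}A_aF_{bc}+\frac12\nu^{ab}A_aA_b. \label{stuA}
\ee
The covariant tensors $b$ and $\nu$ contain at most two derivatives of the curvature and vanish in flat space-time.

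The velocity $\dot A_0$ occurs only in $\Theta$, in a term $\Xi^{ab}h_{ab}\dot A_0$. Equation (\ref{symbol}) with $v=\gamma n$ gives $\Xi^{ab}n_b=0$, so this term involves only $h_{ij}$. We move its time derivative off $A_0$. In terms of the nine velocities $z=(\dot h_{ij},F_{0i})$ the Lagrangian is then
\be
\frac12z\cdot{\cal A}z+z\cdot(\ell+\theta A_0)+\frac12\nu^{00}A_0^2+\ell_0A_0+\ell_1 .
\ee
Here $\ell,\ell_0,\ell_1$ contain neither $A_0$ nor velocities, and ${\cal A},\theta$ are background functions. The Hamiltonian contains $\partial_iA_0$ only linearly, in $p^i\partial_iA_0$. Its term quadratic in $A_0$ is $ZA_0^2$, with
\be
Z=\frac12\big(\theta\cdot{\cal A}^{-1}\theta-\nu^{00}\big).
\ee
Since (\ref{stuA}) is covariant, ${\cal A}$, $\theta$ and $Z$ depend on the slicing only through $n$. In flat space-time, with unit lapse,
\be
\frac12z\cdot{\cal A}z=\frac14\big(\dot h_{ij}\dot h_{ij}-\dot h_{ii}\dot h_{jj}\big)+\frac{m^2}2F_{0i}F_{0i},\qquad
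z\cdot\theta=m^2\dot h_{ii},\qquad Z=-\frac32m^4 .
\ee
By continuity ${\cal A}$ is invertible and $Z\ne0$ on every weak background. The field $A_0$ is then determined algebraically, and nine canonical pairs remain. This leaves $9-4=5$ degrees of freedom and proves (b).

Let us apply this to ${\cal L}_\star$. The term $W$ cancels between (\ref{Nstar}) and (\ref{calV}). Substituting $P_{ab}=v_an_b+\lambda_{ab}$ with antisymmetric $\lambda$, one finds
\be
B(n,v)=\mathop{\rm ext}_\lambda\big[-2v^a\lambda_{ab}(Yn)^b-Y^{ab}\lambda^c{}_a\lambda_{cb}\big],\qquad
Y_{ab}=m^2g_{ab}-G_{ab}. \label{Bstar}
\ee
This depends on $v$ only through $v\wedge Yn$, so (b) holds with $\gamma=Y/m^2$. The torsion of ${\cal L}_\star$ has five degrees of freedom on every weak background. Its dual form corresponds to model II of Mazuet and Volkov \cite{mv}, who obtained the same count for that tensor theory from covariant constraints.

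\section{The general ghost-free Lagrangian}

We call a model ghost-free if it has fewer than six degrees of freedom on all weak backgrounds. To state the result, choose three analytic scalar functions $a_1,a_2,a_3$ of the curvature, with $a_1(0)\neq0$. Regard $G$ as a matrix, and define a matrix $\sigma$ near $1$ and an operator $\Delta$ on bivectors by
\bea
\sigma^2&=&1+a_1G+a_2G^2+a_3G^3, \label{sigma}\\
\Delta F&=&a_1F+a_2(GF+FG)+a_3(G^2F+GFG+FG^2). \label{Delta}
\eea

{\it A model of the class (\ref{class}) is ghost-free if and only if, for some such functions, its mass term is determined by}
\be
V(n\odot v)=G(n,n)\,v^2+\frac12F^{ab}(\Delta^{-1}F)_{ab},\qquad
F_{ab}=n_a(\sigma v)_b-n_b(\sigma v)_a . \label{main}
\ee
{\it Every choice of the functions is realized. The torsion then has exactly five degrees of freedom on every weak background, and its mass in flat space-time is given by $m^2=2/a_1(0)$.}

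Quadratic forms $V$ correspond one-to-one, by polarization, to biquadratic forms $V(n\odot v)$ symmetric under $n\leftrightarrow v$. Thus (\ref{main}) does determine $V$. Moreover, a biquadratic form $B$ arises from some $V$ through (\ref{B}) exactly when
\be
B(n,v)-B(v,n)=n^2G(v,v)-v^2G(n,n). \label{anti}
\ee

We first prove necessity. Every algebraic curvature tensor occurs at a point of some metric, and any timelike $n$ is normal to some slicing there. By (a) and analyticity, a ghost-free model satisfies
\be
\det\sB(n)=0 \label{det}
\ee
identically in $n$ and in the curvature. This is the condition studied in \cite{bgkp,akagi}. At zero curvature $V=\alpha\,\tr h^2+\alpha'(\tr h)^2$, where $\alpha\ne0$ because ${\cal N}$ is invertible. Then (\ref{det}) gives $\alpha'=-\alpha$, which is (\ref{FP}). The matrix $\sB$ at zero curvature is therefore
\be
\sB_0(n)=\frac{m^2}{2}\,(n^2g-n\otimes n).
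\ee
We take $m^2>0$. For the tachyonic sign, all the signatures below are reversed and the argument is the same.

The first step is to show that the null vector of $\sB(n)$ is linear in $n$. Fix a small curvature tensor. The adjugate of $\sB$ is a symmetric matrix of rank one whose entries are polynomials of degree six. Unique factorization gives
\be
{\rm adj}\,\sB=q(n)\,u(n)\otimes u(n),\qquad \sB u=0,\qquad \deg q+2\deg u=6,
\ee
where $q$ and the components of $u$ are real homogeneous polynomials, and the components of $u$ have no common factor. Their common zeros have codimension at least two. Hence there is a real line $n(t)$, arbitrarily close to $(1,t,0,0)$, on which $u$ does not vanish.

The non-zero eigenvalues of $\sB_0$ have signs $(-,-,-)$ for timelike $n$ and $(-,+,+)$ for spacelike $n$. For small curvature, (\ref{det}) and continuity give the same signs for $\sB$ at $t=0$ and at $t=\pm2$, respectively. By Rellich's theorem \cite{kato}, the eigenvalues of a real symmetric matrix analytic in one real parameter can be labelled so as to be analytic. One of them vanishes identically. The product of the other three is $q|u|^2$, where $|u|$ is the Euclidean norm. At least two of them change sign in $(-2,0)$, and at least two in $(0,2)$. Thus $q$ has at least four zeros on the line, counted with multiplicity, and it is not identically zero there. Consequently $\deg q\ge4$ and $\deg u\le1$.

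Now regard $\sB(n)\gamma n\equiv0$ as a linear system for a matrix $\gamma$. At zero curvature its solutions are the multiples of $1$, so at small curvature the solution space is at most one-dimensional. This excludes a constant $u$, which would give the four solutions $\gamma n=n^au$. Hence $u=\gamma n$, and the system has constant rank. The solution with $\tr\gamma=4$ is unique, covariant and analytic in the curvature, and equals $1$ in flat space-time. Put $\sigma=\gamma^{-1}$. By (\ref{chi}),
\be
B(n,v)=c_{ab|cd}\,n^an^b(\sigma v)^c(\sigma v)^d,\qquad c_{ab|cd}=c_{cd|ab},\qquad c_{(ab|c)d}=0, \label{c}
\ee
with $c$ symmetric in each pair.

The second step is to solve (\ref{anti}). Write $\sigma=1+\tau+O(\hR^2)$ with $\tr\tau=0$. The first order correction to $c$ drops out of (\ref{anti}), which reduces to
\be
m^2\big[n^2\,v\cdot\tau v-v^2\,n\cdot\tau n-(n\cdot v)(n\cdot\tau v-v\cdot\tau n)\big]=n^2G(v,v)-v^2G(n,n).
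\ee
Taking $n\perp v$ shows that the symmetric part of $m^2\tau-G$ is a multiple of $g$. The antisymmetric part of $\tau$ then vanishes, and
\be
\sigma=1+m^{-2}\Big(G-\frac14\tr G\Big)+O(\hR^2). \label{first}
\ee

Choose a curvature tensor for which $G$ is diagonal in an orthonormal frame, with eigenvalues whose ten sums $\rho_i+\rho_j$, $i\le j$, are distinct. Consider small positive multiples of the tensors near it. They form an open set. By (\ref{first}), on this set $\sigma$ has real non-null eigenvectors $u_i$, and the ten products $s_is_j$ of its eigenvalues are distinct. In the basis $u_i$, with no summation, (\ref{anti}) reads
\be
(s_ks_l-s_is_j)\,c_{ij|kl}=g_{ij}G_{kl}-G_{ij}g_{kl}. \label{sylv}
\ee
The cyclic identity in (\ref{c}) gives $c_{ii|il}=0$. Hence $g_{ii}G_{il}=G_{ii}g_{il}$ for all $l$, so each $u_i$ is an eigenvector of $G$. The eigenvalues $\rho_i$ of $G$ are simple, and therefore the $u_i$ are orthogonal. Thus $\sigma$ is symmetric and commutes with $G$.

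The right side of (\ref{sylv}) now vanishes unless $i=j$ and $k=l$. It fixes all components of $c$ with $\{i,j\}\ne\{k,l\}$. The cyclic identity fixes the others, $c_{ii|ii}=0$ and $c_{ij|ij}=-\frac12c_{ii|jj}$. The unique solution is
\be
B(n,v)=\sum_{i<j}g_{ii}g_{jj}\,\frac{\rho_j-\rho_i}{s_j^2-s_i^2}\,\big(n^is_jv^j-n^js_iv^i\big)^2 . \label{eigen}
\ee

The last step is to make this covariant. By analyticity, $\sigma$ is symmetric and commutes with $G$ for all small complex curvature tensors. Where $G$ has no eigenspace of dimension greater than one, every matrix commuting with $G$ is a unique cubic polynomial in $G$. There $\sigma^2=\sum_{p=0}^3b_pG^p$ with holomorphic scalar coefficients. Symmetric matrices of corank at least two have codimension three, so the excluded set has complex codimension two. By the second Riemann extension theorem \cite{gr}, holomorphic functions extend across such a set. Thus the $b_p$ are analytic at zero curvature, and $b_0(0)=1$.

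Formula (\ref{eigen}) is unchanged by a rescaling of $\sigma$, so we may set $b_0=1$. This gives (\ref{sigma}), and (\ref{first}) gives $a_1(0)=2/m^2$. The eigenvalue of $\Delta$ on $u_i\wedge u_j$ is
\be
a_1+a_2(\rho_i+\rho_j)+a_3(\rho_i^2+\rho_i\rho_j+\rho_j^2)=\frac{s_j^2-s_i^2}{\rho_j-\rho_i}.
\ee
Therefore (\ref{eigen}) coincides with (\ref{main}) on an open set, and hence everywhere near zero curvature. This proves necessity.

Conversely, take any $a_p$ with $a_1(0)\ne0$. The form $B=\frac12F\cdot\Delta^{-1}F$ is analytic and equals (\ref{eigen}) on an open set. It therefore satisfies (\ref{anti}) and defines a mass term $V$ with the flat limit (\ref{FP}). It also obeys $\sB(n)\sigma^{-1}n=0$, so (b) gives five degrees of freedom. Solving (\ref{calV}) and (\ref{dual}) for ${\cal N}$, we obtain all torsion Lagrangians with this $V$:
\be
P\cdot{\cal N}P=V(h)+{\cal U}\big(P_{[ab]}-({\cal J}h)_{ab}\big)-W(P)-G^{ab}P^c{}_aP_{cb}. \label{allN}
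\ee
Here ${\cal U}$ is any quadratic form on bivectors that is non-degenerate at zero curvature, and ${\cal J}$ is any linear map from symmetric tensors to bivectors. Both are covariant and analytic in the curvature. The matrix (\ref{allN}) is invertible at zero curvature, so it defines a model of the class (\ref{class}). The data ${\cal U}$, ${\cal J}$ and the terms $O(H^3)$ in ${\cal F}$ do not affect (\ref{dual}). The proof is complete.

Several consequences follow. First, {\it no Lagrangian of the class (\ref{class}) with ${\cal F}$ quadratic in the curvature is ghost-free.} For a pure Weyl tensor $C$, equation (\ref{main}) gives the form (\ref{FP}) with $m^2$ replaced by $2/a_1$. A constant ${\cal N}$ gives instead, through $W$ in (\ref{calV}),
\be
V=V_0+\frac14C^{ab}{}_{cd}\,h^c{}_ah^d{}_b+O(C^2),
\ee
which is not of that form. Terms of higher order in the curvature, such as those in ${\cal L}_\star$, are thus unavoidable.

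Second, the terms of $V$ linear in the curvature contain just two free constants, $a_2(0)$ and the coefficient of $\hR$ in $a_1$. The first order analysis of \cite{bgkp} allows three. The reduction agrees with the extra constraint found at fourth order in \cite{akagi}, and we see that no further one arises at any order.

Third, the choice $a_1=2/m^2$, $a_2=a_3=0$ gives a simple exact mass term for a symmetric tensor,
\be
V=\frac{m^2}4\tr h^2-\frac{m^2}8(\tr h)^2+\tr(Gh^2)-\frac12\tr h\;\tr(Gh)
-\frac{m^2}8\Big(\tr h\sqrt{1+2G/m^2}\Big)^2 .
\ee

Finally, the proof used only (\ref{dual}), so it classifies all Fierz-Pauli theories with non-derivative couplings analytic in the curvature. Let us compare it with the conjecture of \cite{akagi}. Inverting (\ref{sigma}) and using the Cayley-Hamilton theorem, we can write $G$ as a cubic polynomial in $\sigma$ with analytic scalar coefficients. These fix four functions $\beta_k$ for which $g$ solves the dRGT equations with reference metric $f=g\sigma^2$; see Eq.~(3.30) of \cite{mv}. The Fierz-Pauli mass of this theory is proportional to $\beta_1+2\beta_2+\beta_3$ and is non-zero by (\ref{first}).

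The linearization of this theory satisfies the pointwise condition (\ref{det}) \cite{bernard}, and so belongs to our family. By diffeomorphism invariance of the Einstein-Hilbert term, its form $B$ is proportional to the second variation of the potential $\sum_k\beta_ke_k(\sqrt{g^{-1}f})$ under $f\to J^TfJ$, $J=1+v\otimes n$. Here the $e_k$ are the elementary symmetric polynomials. For $v=t\sigma^{-1}n$ the square root becomes $\sigma+t\,n\otimes n$, and each $e_k$ is linear in $t$. Hence $B(n,\sigma^{-1}n)=0$. For timelike $n$ the matrix $\sB(n)$ is semidefinite, so $\sigma^{-1}n$ is its null vector. By the uniqueness of (\ref{eigen}) the two theories coincide. Every analytic ghost-free coupling is thus a linearized dRGT model with curvature dependent $\beta_k$, as conjectured.

\section{Quantization in a constant curvature space-time background}

We return to ${\cal L}_\star$ and take a background of constant curvature with $\hR_{ab}=\Lambda g_{ab}$. Then
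\be
P\cdot{\cal N}P=\Big(m^2+\frac\Lambda3\Big)\big(P_{ab}P^{ba}-(\tr P)^2\big),\qquad Y_{ab}=(m^2+\Lambda)g_{ab}.
\ee
The eliminations of section III are valid for all $\Lambda>-m^2$, without an assumption of weak curvature. Equation (\ref{Bstar}) gives $B=\frac12(m^2+\Lambda)\big(n^2v^2-(n\cdot v)^2\big)$. Since $B$ determines $V$, the dual theory is linearized Einstein gravity with cosmological constant $\Lambda$ and a Fierz-Pauli mass
\be
m_{FP}^2=m^2+\Lambda .
\ee
The de Sitter unitarity bound $m_{FP}^2>2\Lambda/3$ \cite{higuchi} holds for every $\Lambda>0$. In anti-de Sitter space the condition $m_{FP}^2>0$ holds for $\Lambda>-m^2$.

At fixed metric the quadratic torsion action has no gauge symmetry, so no gauge fixing is required. The Gaussian integrals leading from $K$ to $h$ have algebraic kernels. They produce only ultralocal factors, which we absorb in the measure. The determinant of the Fierz-Pauli theory on an Einstein space was found by Dilkes, Duff, Liu and Sati \cite{duff}. Their result gives the Euclidean effective action
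\be
\Gamma=\frac12\ln\det(\Delta_2+m^2-\Lambda)-\frac12\ln\det(\Delta_1+m^2-\Lambda),
\ee
where $\Delta_2$ and $\Delta_1$ are the Lichnerowicz operators on traceless symmetric tensors and on vectors.

In our background $\Delta_2=-\hD^2+\frac23\hR$ acts on nine components, $\Delta_1=-\hD^2+\frac14\hR$ acts on four, and $\Lambda=\hR/4$. The standard heat kernel expansion yields
\be
\Gamma=-\frac12\int\frac{dt}{t}\,\frac{e^{-m^2t}}{(4\pi t)^2}\int d^4x\sqrt g\,
\Big[5+\Big(\frac56-6+1+\frac54\Big)\hR\,t+O(\hR^2t^2)\Big].
\ee
With a cut-off $t>1/\mu^2$, the logarithmic terms through first order in the curvature are
\be
\Gamma_{\log}=-\frac1{32\pi^2}\ln\frac{\mu^2}{m^2}\int d^4x\sqrt g\,\Big(\frac52m^4+\frac{35}{12}m^2\hR\Big).
\ee
They form an Einstein-Hilbert action with a cosmological term, and
\be
\frac1{G_N}=\frac{35\,m^2}{24\pi}\ln\frac{\mu^2}{m^2}.
\ee
This contribution is positive for $\mu>m$, and no torsion condensate has to be assumed. Power divergences and finite terms depend on the regularization, so only the coefficient of the logarithm is determined here.

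\section{Discussion}

The classification concerns the linearized torsion. The quadratic action of ${\cal L}_\star$ does, however, have a ghost-free non-linear completion if $\hR_{abcd}$ is allowed to appear explicitly. With the notation of (\ref{EC}), take
\be
{\cal L}_{nl}=-\frac14I_{BL}+m^2\big[{\cal L}_{EC}-\hR+2m^2(\det E-1)-2Y^{ab}P_{ab}\big].
\ee
The terms linear in $P$ cancel, and the term linear in $k$ is a divergence. Hence $P=K=0$ is a solution for every metric. The quadratic terms are those of ${\cal L}_\star$, and $P$ is again auxiliary. At fixed metric, the bracket is the first order action of dRGT gravity for the frame $E$, with couplings $\beta_0,\beta_3$ and reference frame $(\det Y)^{1/3}Y^{-1}$. That theory is known to have five degrees of freedom non-linearly for an arbitrary reference metric \cite{hr}. We make no such claim for the cubic and higher terms of ${\cal L}_\star$ itself.

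Some limits should be stated. If the metric is varied in the classical action, its equation is quadratic in the torsion and requires the torsion stress tensor to vanish. The modes found here are therefore fields on a given metric, whose own dynamics must come from the induced action. We have not studied the coupled system. Positivity was established in flat and constant curvature space-times. On a general background we proved the absence of the sixth mode, but did not examine causality. We have also not classified models with other torsion-squared terms or with a degenerate ${\cal N}^{-1}$.

To summarize, a topological phase with an arbitrary metric is compatible with a propagating spin two torsion of positive energy. The negative energy vector of the original Gauss-Bonnet type model can be removed without the supersymmetric extension suggested in \cite{niu}. Within the class (\ref{class}), requiring the right number of modes on all weakly curved metrics of the phase fixes the linearized dynamics up to three scalar functions.

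\begin{thebibliography}{99}
\bibitem{uti} R. Utiyama, Phys. Rev. {\bf 101}, 1597 (1956); T. W. B. Kibble, J. Math. Phys. {\bf 2}, 212 (1961).
\bibitem{niu} H. Niu and D. G. Pak, {\it Non-topological Gauss-Bonnet type model of gravity with torsion}, arXiv preprint (September 2007).
\bibitem{cho} Y. M. Cho, D. G. Pak and B. S. Park, arXiv:0911.3688.
\bibitem{kim} D. G. Pak, Y. Kim and T. Tsukioka, arXiv:1112.5952.
\bibitem{sezgin} E. Sezgin and P. van Nieuwenhuizen, Phys. Rev. D {\bf 21}, 3269 (1980); Y.-C. Lin, M. P. Hobson and A. N. Lasenby, arXiv:1812.02675.
\bibitem{nair} V. P. Nair, S. Randjbar-Daemi and V. Rubakov, arXiv:0811.3781; C. Deffayet and S. Randjbar-Daemi, arXiv:1103.2671.
\bibitem{aoki} K. Aoki, arXiv:2009.11739.
\bibitem{dual} T. L. Curtright and P. G. O. Freund, Nucl. Phys. B {\bf 172}, 413 (1980); K. Morand and S. N. Solodukhin, arXiv:1204.6224.
\bibitem{bd} D. G. Boulware and S. Deser, Phys. Rev. D {\bf 6}, 3368 (1972).
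\bibitem{bgkp} I. L. Buchbinder, D. M. Gitman, V. A. Krykhtin and V. D. Pershin, Nucl. Phys. B {\bf 584}, 615 (2000).
\bibitem{bernard} L. Bernard, C. Deffayet and M. von Strauss, arXiv:1410.8302; L. Bernard, C. Deffayet, A. Schmidt-May and M. von Strauss, arXiv:1512.03620.
\bibitem{mv} C. Mazuet and M. S. Volkov, arXiv:1804.01970.
\bibitem{drgt} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. {\bf 106}, 231101 (2011).
\bibitem{akagi} S. Akagi, arXiv:1810.02065.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1966), Chap. II, Sec. 6.
\bibitem{gr} H. Grauert and R. Remmert, {\it Coherent Analytic Sheaves} (Springer, 1984), Chap. 7.
\bibitem{higuchi} A. Higuchi, Nucl. Phys. B {\bf 282}, 397 (1987).
\bibitem{duff} F. A. Dilkes, M. J. Duff, J. T. Liu and H. Sati, arXiv:hep-th/0102093, Eq.~(20).
\bibitem{hr} S. F. Hassan, R. A. Rosen and A. Schmidt-May, arXiv:1109.3230; S. F. Hassan and R. A. Rosen, arXiv:1111.2070; K. Hinterbichler and R. A. Rosen, arXiv:1203.5783.
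\end{thebibliography}

\end{document}
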